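\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Perfdg}{Perf_{dg}}
\DeclareMathOperator{\RHom}{\mathbb{R}\underline{Hom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RG}{\mathbb{R}\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
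\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title[The optimal vanishing range for dg-lifts]{The optimal vanishing range for the uniqueness of dg-lifts and Fourier--Mukai kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Genovese, a dg-lift of an exact functor is unique if all negative Ext groups between the images of suitable generators vanish. We determine which degrees are needed, for triangulated hulls of linear categories and for every connected quasi-projective scheme over an algebraically closed field. On a smooth variety of dimension $d$, the vanishing of finitely many groups in degrees $-d,\dots,-1$ makes a Fourier--Mukai kernel unique, and none of these degrees can be omitted. We also remove the quasi-projectivity hypothesis and give a criterion on the fibres of the kernel.
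\end{abstract}

\maketitle

\section{Introduction}

Most exact functors between triangulated categories are obtained from \emph{quasi-functors} $F\colon\A\to\B$ between dg-categories by taking $H^0$. One calls $F$ a \emph{dg-lift} of $H^0(F)$, and asks whether $F$ can be recovered from $H^0(F)$. In geometry, a quasi-functor from perfect complexes on $X$ to complexes on $Y$ is the same as an object $K\in\D(X\times Y)$, and its $H^0$ is the \emph{Fourier--Mukai functor}
\[
\Phi_K=p_{2*}(K\otimes p_1^*(-))\colon\Perf(X)\to\D(Y).
\]
The question is then whether $\Phi_K$ determines its \emph{kernel} $K$. Orlov \cite{Or} proved that it does for fully faithful functors between smooth projective varieties. Canonaco and Stellari weakened full faithfulness to the vanishing of negative Ext groups between images of coherent sheaves \cite{CS07}, and found counterexamples to uniqueness on elliptic curves \cite{CS12}.

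Our starting point is the work of Genovese \cite{Ge}. Let $\E$ be a linear category over a field $\kk$, and let $\iota\colon\E\to\A$ be a quasi-functor. For a quasi-functor $F\colon\A\to\B$ and an integer $j$, consider the condition
\begin{equation}\tag{$V_j$}
H^j(\B(F\iota E,F\iota E'))=0\quad\text{for all }E,E'\in\E.
\end{equation}
Suppose that $\A$ is the triangulated hull of $\E$, and that $(V_j)$ holds for \emph{all} $j<0$. Then $H^0(F)\iota\cong H^0(G)\iota$ implies $F\cong G$ \cite[Theorem 1.4]{Ge}. The statement passes to quotients of triangulated hulls. It therefore applies to a quasi-projective scheme $X$, with the line bundles $\OO_X(n)$ as the objects $\iota E$ \cite[Theorem 1.5]{Ge}.

We determine which of the conditions $(V_j)$ are needed. Both of the above situations are \emph{localisations} of $\E$. To a localisation we attach an \emph{amplitude} and a \emph{dimension}, possibly infinite (Definition \ref{def:loc}). The algebraic result is the following.

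\begin{thm}[Theorem \ref{thm:main} and Proposition \ref{prop:hull}]\label{thm:A}
Let $\iota\colon\E\to\A$ be a localisation of amplitude at most $c$ and dimension at most $h$. Let $F,G\colon\A\to\B$ be quasi-functors to a triangulated dg-category, and assume that $F$ satisfies $(V_j)$ for
\[
-\max(c,h-1)\le j\le-1.
\]
Then every isomorphism $H^0(F)\iota\cong H^0(G)\iota$ lifts to an isomorphism $F\cong G$.

If $\A$ is the triangulated hull of $\E$, one can take $c=0$ and $h$ equal to the Hochschild dimension of $\E$, and then no degree in this range can be omitted.
\end{thm}

The category formed by the $\OO_X(n)$ usually has infinite Hochschild dimension even when $X$ is smooth, because the affine cone is singular. The amplitude and the dimension of the localisation, on the other hand, are at most $\dim X$. With a compactness argument, this gives our main geometric application.

\begin{thm}[Theorem \ref{thm:smooth} and Proposition \ref{prop:examples}]\label{thm:B}
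Let $X$ be smooth and quasi-projective of dimension $d$, with ample line bundle $\OO(1)$. There is an integer $N$, depending only on $X$ and $\OO(1)$, with the following property. Let $Y$ be quasi-compact and separated, and let $K,K'\in\D(X\times Y)$ satisfy $\Phi_K\cong\Phi_{K'}$ and
\[
\Hom(\Phi_K(\OO(n)),\Phi_K(\OO(m))[j])=0\qquad(-d\le j\le-1,\quad|n|,|m|\le N).
\]
Then $K\cong K'$.

Over an algebraically closed field, the statement becomes false if any one of the degrees $-d,\dots,-1$ is omitted. This remains so if all the other negative degrees and all $n,m$ are included, $X$ and $Y$ are smooth projective, and the kernels are perfect.
\end{thm}

In the form given to it by Genovese, where the isomorphism is prescribed on the generators, the problem has a complete answer for each individual scheme. Let $\iota\colon\E_X\to\Perfdg(X)$ be the inclusion of the line bundles $\OO_X(n)$, $n\in\ZZ$.

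\begin{thm}[proved in Subsection \ref{subsec:range}]\label{thm:C}
Let $\kk$ be algebraically closed, and let $X$ be a connected locally closed subscheme of a projective space, of dimension $d$. Set
\[
w(X)=\begin{cases}
\infty&\text{if $X$ is not smooth},\\
d&\text{if $X$ is smooth, projective and not a linear subspace},\\
d-1&\text{otherwise}.
\end{cases}
\]
For a set $J$ of negative integers, the following are equivalent.
\begin{enumerate}
\item For all quasi-functors $F,G$ from $\Perfdg(X)$ to a triangulated dg-category, with $F$ satisfying $(V_j)$ for $j\in J$, the existence of an isomorphism $H^0(F)\iota\cong H^0(G)\iota$ implies $F\cong G$.
\item $J$ contains every integer $j$ with $-w(X)\le j\le-1$.
\end{enumerate}
\end{thm}

Finally, we give two criteria which need neither smoothness nor ample line bundles on $X$.

\begin{thm}[Theorems \ref{thm:general} and \ref{thm:fibres}]\label{thm:D}
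Let $X,Y$ be quasi-compact and separated, and let $K,K'\in\D(X\times Y)$ satisfy $\Phi_K\cong\Phi_{K'}$. Then $K\cong K'$ in each of the following cases.
\begin{enumerate}
\item $\Hom(\Phi_K(P),\Phi_K(Q^\vee)[j])=0$ for all $j<0$ and all perfect $P,Q\in\D^{\le0}(X)$.
\item $\kk$ is algebraically closed, $X$ is of finite type and dimension $d$, $Y$ is smooth and proper, $K$ is perfect, and its fibres $K_x\in\D(Y)$ at closed points of $X$ satisfy $\Hom(K_x,K_x[j])=0$ for $-\max(1,d-1)\le j\le-1$.
\end{enumerate}
\end{thm}

Case (1) extends \cite[Theorem 1.5]{Ge} beyond quasi-projective schemes. It covers fully faithful Fourier--Mukai functors and derived pullbacks along arbitrary morphisms; flat morphisms of Noetherian schemes were treated in \cite{Ge22}. Case (2) strengthens the untwisted uniqueness statement of \cite[Theorem 1.1]{CS07}, and covers the perfect families which are universally gluable in the sense of Lieblich \cite{Li}. Its bound is optimal too (Example \ref{ex:fibres}).

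Several ideas come from earlier work. Hochschild cohomology is the usual home of obstructions to lifting, and Rizzardo and Van den Bergh used the Hochschild dimension to this end \cite[Proposition B]{RV}. The sufficiency statement for triangulated hulls in Theorem \ref{thm:A} is an instance of that principle; what we add is the passage to localisations and the exact ranges. Truncated resolutions of the diagonal are central in \cite{Or}, and Olander \cite{Ol} used slopes to obstruct short resolutions of the diagonal of a curve. Our examples in Subsection \ref{subsec:examples} are built on the one in \cite{CS12}, and Lemma \ref{lem:weak} extends the uniqueness of cohomology sheaves proved there for projective schemes.

\section{Quasi-functors, bimodules and kernels}

Everything is linear over a field $\kk$. All schemes are quasi-compact and separated over $\kk$, and $\D(X)$ is the derived category of quasi-coherent sheaves. Tensor products, duals, pullbacks and pushforwards are derived. Smooth schemes are taken to be equidimensional. For dg-categories we follow \cite{Ke,Ge}; in particular, \emph{triangulated} means pretriangulated with idempotent complete homotopy category. After passing to cofibrant models, we may treat quasi-functors as dg-functors. A large target can always be replaced by a small triangulated dg-subcategory.

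\subsection{Bimodules}
Let $\D(\A^e)$ be the derived category of $\A$-bimodules $M(P,Q)$, contravariant in $P$ and covariant in $Q$. We write $\A$ for the diagonal bimodule and set $\HH^i(\A,M)=\Hom_{\D(\A^e)}(\A,M[i])$. Two quasi-functors $F,G\colon\A\to\B$, with $\B$ triangulated, define a bimodule
\[
W(F,G)(P,Q)=\B(FP,GQ).
\]
The triangulated category $H^0(\RHom(\A,\B))$ of quasi-functors is a full subcategory of the derived category of $\A$-$\B$-bimodules \cite[Theorem 4.5]{Ke}. Hence the tensor-hom adjunction gives
\begin{equation}\label{eq:hom}
\Hom(F,G[i])\cong\HH^i(\A,W(F,G)).
\end{equation}
For $\varphi\colon\A\to W(F,G)$, the component $\varphi_P\colon FP\to GP$ of $H^0(\varphi)$ is the image of $1_P$. The morphism $\varphi$ is invertible if all the $\varphi_P$ are \cite[Proposition 3.2]{Ge}. If $\A$ is triangulated, it is enough to check this on a set of classical generators.

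\subsection{Kernels}
By \cite[Theorem 8.9]{To} and \cite[Theorem 1.2]{BFN}, there is an equivalence
\begin{equation}\label{eq:toen}
\D(X\times Y)\xrightarrow{\sim}H^0(\RHom(\Perfdg(X),\D_{\mathrm{dg}}(Y)))
\end{equation}
sending $K$ to a dg-lift of $\Phi_K$. For $\A=\Perfdg(X)$ we have $\D(\A)\simeq\D(X)$, and so $\D(\A^e)\simeq\D(X\times X)$. We make this identification so that
\[
M(P,Q)=\RG(X\times X,M\otimes(P^\vee\boxtimes Q)).
\]
The diagonal bimodule is then $\OO_\Delta$. We will also use that $\Perf(X)$ has a single classical generator \cite[Theorem 3.1.1]{BV}.

\subsection{Weak morphisms}
For $M\in\D(X\times Y)$, $A\in\D(X)$ and $B\in\D(Y)$, put
\[
h_M(A,B)=H^0(X\times Y,M\otimes(A\boxtimes B)).
\]
A \emph{weak morphism} from $M$ to $M'$ is a natural transformation $h_M\to h_{M'}$ defined on $\Perf(X)\times\Perf(Y)$. For perfect $A,B$ we have $h_M(A,B)=\Hom(B^\vee,\Phi_M(A))$, so every natural transformation $\Phi_M\to\Phi_{M'}$ gives a weak morphism.

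\begin{lemma}\label{lem:weak}
A weak morphism extends uniquely to a natural transformation on $\D(X)\times\D(Y)$, and induces morphisms of sheaves $\cH^i(M)\to\cH^i(M')$. These constructions are additive and respect composition. For a morphism of $\D(X\times Y)$ they give the usual maps.
\end{lemma}

\begin{proof}
Let $H$ be a homological functor from a compactly generated triangulated category to vector spaces which preserves direct sums. Then $H(A)$ is the colimit of the $H(P)$ over all morphisms $P\to A$ with $P$ compact \cite[Section 2]{Kr}. Applying this in each variable gives the unique extension.

If $u\colon U\to X$ and $v\colon V\to Y$ are inclusions of affine open subsets, then
\[
h_M(u_*\OO_U,v_*\OO_V[i])=\Gamma(U\times V,\cH^i(M)).
\]
By naturality, the resulting maps are linear over $\OO(U)\otimes\OO(V)$ and commute with shrinking $U$ and $V$. So they glue to a morphism of quasi-coherent sheaves. The remaining claims follow from the uniqueness of the extension.
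\end{proof}

\section{The uniqueness problem in terms of bimodules}

Fix a linear category $\E$, a triangulated dg-category $\A$ and a quasi-functor $\iota\colon\E\to\A$. We write $M_\E\in\D(\E^e)$ for the restriction of an $\A$-bimodule $M$. A natural transformation $H^0(F)\iota\to H^0(G)\iota$ is the same as a homomorphism of ordinary bimodules
\[
\E\to H^0(W(F,G)_\E).
\]
By \eqref{eq:hom}, lifting it to a morphism $F\to G$ is a question about the bimodule $W(F,G)$ alone. We show here that, conversely, a bimodule for which lifting fails gives a counterexample to uniqueness.

\begin{defin}
An integer $j<0$ is \emph{necessary} for $\iota$ if there are a triangulated dg-category $\B$ and non-isomorphic quasi-functors $F,G\colon\A\to\B$ such that $H^0(F)\iota\cong H^0(G)\iota$ and $F$ satisfies $(V_l)$ for all $l<0$ with $l\ne j$.
\end{defin}

\begin{lemma}\label{lem:glue}
Assume that $\A_\E$ has no cohomology in negative degrees. Let $j<0$, and let $\pi\colon C\to\A$ be a morphism in $\D(\A^e)$ such that:
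\begin{enumerate}
\item[(a)] $\pi$ has no section;
\item[(b)] the homomorphism $\E\to H^0(\A_\E)$ lifts to $H^0(C_\E)$;
\item[(c)] $H^l(C_\E)=0$ for all $l<0$ with $l\ne j$.
\end{enumerate}
Then $j$ is necessary for $\iota$.
\end{lemma}

\begin{proof}
Complete $\pi$ to a triangle $M\to C\to\A\xrightarrow{\alpha}M[1]$. Then $\alpha\ne0$, and $H^l(M_\E)=H^l(C_\E)$ for $l<0$. Form the dg-category consisting of two copies of $\A$, with the morphisms from the first copy to the second given by $M$, and with only zero morphisms in the other direction. Let $\B$ be its triangulated hull, and let $I_1,I_2\colon\A\to\B$ be the two inclusions. Thus
\[
W(I_1,I_1)=W(I_2,I_2)=\A,\qquad W(I_1,I_2)=M,\qquad W(I_2,I_1)=0.
\]
By \eqref{eq:hom}, $\alpha$ determines a triangle of quasi-functors
\[
I_2\to G\xrightarrow{p}I_1\xrightarrow{\alpha}I_2[1].
\]
Put $F=I_1\oplus I_2$. Since $W(F,F)=\A\oplus\A\oplus M$, condition (c) gives the required vanishing. Applying $W(I_1,-)$ to the triangle shows that $W(I_1,G)\cong C$ over $\A$. So (b) provides a natural section of $H^0(G)\iota\to H^0(I_1)\iota$, and hence $H^0(F)\iota\cong H^0(G)\iota$.

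Suppose that $u\colon F\to G$ is an isomorphism, and let $q\colon F\to I_1$ be the projection. Since $\Hom(I_2,I_1[n])=0$ for all $n$, every morphism from $G$ (resp.\ $F$) to $I_1$ factors uniquely through $p$ (resp.\ $q$). Write $pu=aq$ and $qu^{-1}=bp$. Then $abp=p$, so $ab=1$. Thus $pu=aq$ is a split epimorphism, and so is $p$. This contradicts $\alpha\ne0$.
\end{proof}

\section{Dg-lifts and localisations}

\subsection{Amplitude and dimension}

\begin{defin}\label{def:loc}
We call $\iota\colon\E\to\A$ a \emph{localisation} if the restriction functor $\D(\A)\to\D(\E)$ is fully faithful. Let $c,h\ge0$ be integers. The localisation has
\begin{enumerate}
\item \emph{amplitude at most $c$} if the functors $-\otimes_\E\A_\E$ and $\A_\E\otimes_\E-$, on right and left $\E$-modules respectively, send $\D^{\ge0}$ into $\D^{\ge0}$ and $\D^{\le0}$ into $\D^{\le c}$;
\item \emph{dimension at most $h$} if $\HH^i(\A,M)=0$ whenever $i>h$ and $M_\E\in\D^{\le0}$.
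\end{enumerate}
We also allow $c=\infty$ or $h=\infty$, in which case the corresponding condition is empty.
\end{defin}

\begin{example}
The embedding of $\E$ into its triangulated hull is a localisation of amplitude $0$, since $\A_\E=\E$. Its dimension is the \emph{Hochschild dimension} of $\E$, that is, the projective dimension of $\E$ as a bimodule.
\end{example}

Inspection of the counit shows that $\iota$ is a localisation if and only if $\A\otimes_\E\A\to\A$ is an isomorphism in $\D(\A^e)$. This condition is left-right symmetric, and it has three consequences. First, restriction is conservative, so the compact objects $\iota E$ generate $\D(\A)$ and classically generate $H^0(\A)$. Second, the left adjoint $N\mapsto\A\otimes_\E N\otimes_\E\A$ of the restriction of bimodules sends $\E$ to $\A$, so that
\begin{equation}\label{eq:HH}
\HH^i(\A,M)\cong\HH^i(\E,M_\E).
\end{equation}
Third, $N\in\D(\E^e)$ is the restriction of an $\A$-bimodule if and only if both maps
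\begin{equation}\label{eq:local}
N\to N\otimes_\E\A_\E,\qquad N\to\A_\E\otimes_\E N
\end{equation}
are isomorphisms. We call such an $N$ \emph{local}. Truncations of local bimodules are not local in general, but they are if the cohomology has a long enough gap.

\begin{lemma}\label{lem:gap}
Let $\iota$ be a localisation of amplitude at most $c<\infty$. If $N$ is local and $H^j(N)=0$ for $-c\le j\le-1$, then $\tau_{<0}N$ is local.
\end{lemma}

\begin{proof}
Let $\Lambda$ be either of the two tensor functors in \eqref{eq:local}, and consider the triangle
\[
\Lambda(\tau_{<0}N)\to\Lambda(N)\to\Lambda(\tau_{\ge0}N).
\]
The third term lies in $\D^{\ge0}$. The first lies in $\D^{\le-1}$, because $\tau_{<0}N\in\D^{\le-c-1}$. So this is the truncation triangle of $\Lambda(N)$. As $N\to\Lambda(N)$ is an isomorphism, so is $\tau_{<0}N\to\Lambda(\tau_{<0}N)$.
\end{proof}

\subsection{The lifting theorem}

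\begin{prop}\label{prop:lift}
Let $\iota$ be a localisation of amplitude at most $c$ and dimension at most $h$, and put $w=\max(c,h-1)$. Let $W$ be an $\A$-bimodule with $H^j(W_\E)=0$ for $-w\le j\le-1$. Then the natural map
\[
\HH^0(\A,W)\to\Hom_{\E^e}(\E,H^0(W_\E))
\]
is surjective.
\end{prop}

\begin{proof}
Since $\E$ is concentrated in degree $0$, the target is $\HH^0(\E,\tau_{\ge0}W_\E)$. By \eqref{eq:HH} and the truncation triangle, it suffices to show that $\HH^1(\E,\tau_{<0}W_\E)=0$. If $w=\infty$, then $\tau_{<0}W_\E=0$. Otherwise, Lemma \ref{lem:gap} lets us write $\tau_{<0}W_\E=M_\E[w+1]$ for an $\A$-bimodule $M$ with $M_\E\in\D^{\le0}$. Then
\[
\HH^1(\E,\tau_{<0}W_\E)=\HH^{w+2}(\A,M)=0,
\]
because $w+2>h$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\iota$ and $w$ be as in Proposition \ref{prop:lift}. Let $F,G\colon\A\to\B$ be quasi-functors with $\B$ triangulated, and assume that $F$ satisfies $(V_j)$ for $-w\le j\le-1$. Then every isomorphism $\theta\colon H^0(F)\iota\to H^0(G)\iota$ is induced by an isomorphism $F\to G$.
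\end{thm}

\begin{proof}
The objects $F\iota E$ and $G\iota E$ are homotopy equivalent, so $W(F,G)$ satisfies the hypothesis of Proposition \ref{prop:lift}. Hence $\theta$ lifts to a morphism $\varphi\colon F\to G$. Its components at the classical generators $\iota E$ are invertible, so $\varphi$ is invertible.
\end{proof}

\begin{prop}\label{prop:hull}
Let $\A$ be the triangulated hull of $\E$, and let $h\le\infty$ be the Hochschild dimension of $\E$. Then $-i$ is necessary for every integer $i$ with $1\le i<h$.
\end{prop}

\begin{proof}
Identify $\D(\A^e)$ with $\D(\E^e)$. Take a projective bimodule resolution $P_\bullet\to\E$, and let $C=(P_i\to\dots\to P_0)$. Its cohomology is $\E$ in degree $0$ and $Z=\ker(P_i\to P_{i-1})$ in degree $-i$. If $C\to\E$ had a section, the canonical class in $\Ext^{i+1}_{\E^e}(\E,Z)$ would vanish. Then $Z$ would be a direct summand of $P_i$, giving $h\le i$. So Lemma \ref{lem:glue} applies.
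\end{proof}

\section{Applications}

\subsection{Smooth schemes}
Let $L_1,\dots,L_r$ be line bundles on $X$. For $n\in\ZZ^r$ put
\[
\OO(n)=L_1^{n_1}\otimes\dots\otimes L_r^{n_r},\qquad S_n=\Gamma(X,\OO(n)),\qquad S=\bigoplus_nS_n.
\]
We assume that the family is \emph{ample}: $X$ is covered by affine open sets $X_f=\{f\ne0\}$ with $f\in S$ homogeneous. A single ample line bundle is an example. Every smooth $X$ has an ample family, because the complement of a dense affine open subset supports a Cartier divisor.

Let $\E_X$ be the category with set of objects $\ZZ^r$ and $\E_X(n,m)=S_{m-n}$. Let $\iota\colon\E_X\to\A=\Perfdg(X)$ be the natural quasi-functor $n\mapsto\OO(n)$. We write $\cd X$ for the cohomological dimension of $X$ for quasi-coherent sheaves.

\begin{lemma}\label{lem:geom}
The quasi-functor $\iota$ is a localisation of amplitude at most $\cd X$. If $X$ is smooth of dimension $d$, then $\iota$ has dimension at most $d$.
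\end{lemma}

\begin{proof}
Both left and right $\E_X$-modules are graded $S$-modules. The restriction functor is $M\mapsto\RG_*(X,M)=\bigoplus_n\RG(X,M(n))$, and its left adjoint is the exact functor of sheafification $N\mapsto\widetilde N$. The counit is invertible, because $\RG_*(X,M)_f=\RG_*(X_f,M)$ for homogeneous $f$. So $\iota$ is a localisation.

The bimodule $\A_{\E_X}$ is the \v{C}ech complex $\prod S_{f_i}\to\prod S_{f_if_l}\to\cdots$ of a finite affine cover by sets $X_{f_i}$. Since $S$ is commutative, tensoring with it on either side is the functor $N\mapsto\RG_*(X,\widetilde N)$. This gives the bound on the amplitude.

If $X$ is smooth of dimension $d$, then $\OO_\Delta$ is perfect, with dual $\Delta_*\omega_X^{-1}[-d]$. Therefore
\[
\HH^i(\A,M)=H^{i-d}(X\times X,M\otimes\Delta_*\omega_X^{-1}).
\]
The condition $M_{\E_X}\in\D^{\le0}$ says that $\RG(M\otimes-)$ sends every $\OO(a)\boxtimes\OO(b)$ into $\D^{\le0}(\kk)$. The sheaf $\Delta_*\omega_X^{-1}$ has a left resolution by direct sums of such line bundles, and it is the homotopy colimit of the brutal truncations of this resolution. As $\RG(M\otimes-)$ preserves direct sums, it sends $\Delta_*\omega_X^{-1}$ into $\D^{\le0}(\kk)$ too. So $\HH^i(\A,M)=0$ for $i>d$.
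\end{proof}

\begin{thm}\label{thm:smooth}
Let $X$ be smooth of dimension $d$, with an ample family as above, and put $w=\max(\cd X,d-1)\le d$. There is a finite set $\Sigma\subset\ZZ^r$ with the following property. Let $F,G\colon\Perfdg(X)\to\B$ be quasi-functors, with $\B$ triangulated, such that $H^0(F)\iota$ and $H^0(G)\iota$ are isomorphic on the full subcategory $\Sigma\subset\E_X$ and
\[
H^j(\B(F\OO(n),F\OO(m)))=0\qquad(-w\le j\le-1,\quad n,m\in\Sigma).
\]
Then $F\cong G$.
\end{thm}

\begin{proof}
Suppose not. Then for every $N$ there is a counterexample $F_N,G_N\colon\A\to\B_N$ for the set $\Sigma_N=\{-N,\dots,N\}^r$, with an isomorphism $\theta_N$ on $\Sigma_N$. Put
\[
W_N=W(F_N,G_N),\qquad W=\prod_NW_N\Big/\bigoplus_NW_N.
\]
Then $H^j(W)=\prod H^j(W_N)/\bigoplus H^j(W_N)$. Any two objects of $\E_X$ lie in $\Sigma_N$ for large $N$. Hence $H^j(W_{\E_X})=0$ for $-w\le j\le-1$, and the $\theta_N$ define a homomorphism $\theta\colon\E_X\to H^0(W_{\E_X})$. By Lemma \ref{lem:geom} and Proposition \ref{prop:lift}, $\theta$ lifts to some $\varphi\in\HH^0(\A,W)$.

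The diagonal bimodule $\OO_\Delta$ is compact, so $\HH^1(\A,\bigoplus W_N)\to\HH^1(\A,\prod W_N)$ is injective. Thus $\varphi$ comes from a sequence of morphisms $\varphi_N\colon F_N\to G_N$. For each fixed $n$, the components of $\varphi_N$ and $\theta_N$ at $\OO(n)$ agree for large $N$.

Since $\Perf(X)$ has a single classical generator, it is classically generated by finitely many of the $\OO(n)$. So $\varphi_N$ is invertible for large $N$, a contradiction.
\end{proof}

By \eqref{eq:toen}, this proves the first part of Theorem \ref{thm:B}. The argument does not give an explicit value for $N$.

\subsection{Arbitrary schemes}
We call a set $\cP$ of perfect complexes on $X$ a \emph{test set} if every $M\in\D(X)$ with $\Hom(P,M[j])=0$ for all $P\in\cP$ and $j<0$ lies in $\D^{\ge0}(X)$. For an ample family, the $\OO(n)$ form a test set, since $\cH^j(M)$ is the sheafification of $\bigoplus_nH^j(X,M(n))$.

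\begin{lemma}
For every $X$, the perfect complexes in $\D^{\le0}(X)$ form a test set.
\end{lemma}

\begin{proof}
Suppose that $\cH^j(M)\ne0$. By Noetherian approximation \cite[Appendix C]{TT}, there is an affine morphism $u\colon X\to X_0$ with $X_0$ Noetherian and separated. Then $\cH^j(u_*M)\ne0$. A suitable coherent subsheaf $\mathcal F$ of the sheaf of $j$-cocycles gives a morphism $\mathcal F\to u_*M[j]$ which is nonzero on $\cH^0$. By \cite[Theorem 4.1]{LN}, there is a morphism $P\to\mathcal F$, with $P$ perfect, inducing isomorphisms on $\cH^i$ for $i\ge0$. Then $u^*P\in\D^{\le0}(X)$, and the adjoint morphism $u^*P\to M[j]$ is nonzero.
\end{proof}

\begin{thm}\label{thm:general}
Let $\cP$ be a test set on $X$, and let $F,G\colon\Perfdg(X)\to\B$ be quasi-functors with $\B$ triangulated. Assume that $H^j(\B(F(P),F(Q^\vee)))=0$ for all $P,Q\in\cP$ and $j<0$. If $H^0(F)\cong H^0(G)$, then $F\cong G$.
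\end{thm}

\begin{proof}
Let $F_1,F_2\in\{F,G\}$, and view $W=W(F_1,F_2)$ as an object of $\D(X\times X)$. By hypothesis, $H^j(X\times X,W\otimes(P^\vee\boxtimes Q^\vee))=0$ for $j<0$ and $P,Q\in\cP$. Letting $P$ vary, we get $p_{1*}(W\otimes p_2^*Q^\vee)\in\D^{\ge0}$. So $H^j(U\times X,W\otimes p_2^*Q^\vee)=0$ for $j<0$ and every affine open $U$. Letting $Q$ vary, we get in the same way $H^j(U\times V,W)=0$ for $j<0$ and all affine open $U,V$. Hence $W\in\D^{\ge0}(X\times X)$, and by \eqref{eq:hom}
\[
\Hom(F_1,F_2)=\Hom(\OO_\Delta,\cH^0(W)).
\]

For perfect $P,Q$ we have $h_{\OO_\Delta}(P^\vee,Q)=\Hom(P,Q)$ and $h_W(P^\vee,Q)=\Hom(F_1P,F_2Q)$. A natural transformation $\theta\colon H^0(F_1)\to H^0(F_2)$ therefore defines a weak morphism $u\mapsto\theta_QF_1(u)=F_2(u)\theta_P$ from $\OO_\Delta$ to $W$. Taking $\cH^0$ as in Lemma \ref{lem:weak}, we obtain a morphism $\rho(\theta)\colon F_1\to F_2$. The map $\rho$ is additive, and $\rho(H^0(\varphi))=\varphi$.

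Composition with a natural transformation, on either side, is a weak morphism between the corresponding objects $W(-,-)$. So the transformations killed by $\rho$ form a two-sided ideal. Every $\theta$ is congruent to $H^0(\rho(\theta))$ modulo this ideal, and it follows that $\rho$ respects composition. It also preserves identities, so it sends isomorphisms to isomorphisms.
\end{proof}

\subsection{A criterion on the fibres}
The next proof studies the kernel of the composite of a functor with a left adjoint, as in Bridgeland's proof of the Bondal--Orlov criterion \cite{Br}. The kernel makes sense even if the adjoint does not exist.

\begin{thm}\label{thm:fibres}
Let $\kk$ be algebraically closed, let $X$ be of finite type and dimension $d$, and let $Y$ be smooth and proper. Put $w=\max(1,d-1)$. Let $K\in\Perf(X\times Y)$ satisfy $\Hom(K_x,K_x[j])=0$ for all closed points $x\in X$ and $-w\le j\le-1$. If $K'\in\D(X\times Y)$ and $\Phi_K\cong\Phi_{K'}$, then $K\cong K'$.
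\end{thm}

\begin{proof}
By Lemma \ref{lem:weak}, $h_K\cong h_{K'}$ on $\D(X)\times\D(Y)$, and $K'$ has bounded coherent cohomology. Evaluating on shifts of skyscraper sheaves shows that the derived fibres of $K'$ at closed points of $X\times Y$ are bounded. So $K'$ is perfect. Moreover $h_K(\kk(x),B)=\Hom(B^\vee,K_x)$ for $B\in\Perf(Y)$, and likewise for $K'$. Thus $K_x\cong K'_x$ by the Yoneda lemma.

For $M,N\in\{K,K'\}$, put $N^\dagger=N^\vee\otimes\omega_Y[\dim Y]$ and, using the projections from $X\times X\times Y$,
\[
V=V(M,N)=p_{12*}(p_{13}^*M\otimes p_{23}^*N^\dagger)\in\Perf(X\times X).
\]
Base change and duality for the projection $X\times Y\to X$ give natural isomorphisms
\[
\Hom(M,N)\cong\Hom(\Delta^*V,\OO_X)\cong\Hom(V,\OO_\Delta),\qquad
\Hom(M_x,N_x[j])\cong H^{-j}(V|_{(x,x)})^*.
\]
Here $V|_{(x,x)}$ is the derived fibre. For $\varphi\colon M\to N$, the morphism $\varphi_x$ corresponds to the linear form induced by $\varphi$ on $H^0(V|_{(x,x)})$.

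By hypothesis, the minimal free model of $V$ over the local ring at $(x,x)$ has no terms in degrees $1,\dots,w$. As $w\ge1$, it is the direct sum of its parts in degrees $\le0$ and $\ge w+1$. Hence $\tau_{\ge1}V$ is perfect near the diagonal, and $(\Delta^*\tau_{\ge1}V)^\vee\in\D^{\le-w-1}(X)$. As $w\ge d-1$, we get
\[
\Hom(\tau_{\ge1}V,\OO_\Delta[1])=H^1(X,(\Delta^*\tau_{\ge1}V)^\vee)=0.
\]
Therefore the map
\[
\sigma\colon\Hom(M,N)\to\Hom(\tau_{\le0}V,\OO_\Delta)=\Hom(\cH^0(V),\OO_\Delta)
\]
is surjective. If $\sigma(\varphi)=0$, then $V\to\OO_\Delta$ factors through $\tau_{\ge1}V$, so $\varphi_x=0$ for all $x$. Since $\sigma$ is natural in $M$ and $N$, its kernel is an ideal in the full subcategory with objects $K,K'$. The quotient category $\mathcal C$ has $\mathcal C(M,N)=\Hom(\cH^0(V(M,N)),\OO_\Delta)$.

The projection formula gives $h_{V(M,N)}(A,B)=h_M(A,\Phi_{N^\dagger}(B))$. So the isomorphism $h_K\cong h_{K'}$ induces weak isomorphisms between $V(K,N)$ and $V(K',N)$, naturally in $N$. By Lemma \ref{lem:weak}, $\mathcal C(K,-)\cong\mathcal C(K',-)$, and hence $K\cong K'$ in $\mathcal C$. Lift this isomorphism and its inverse to $\varphi\colon K\to K'$ and $\psi\colon K'\to K$. Then $\varphi_x$ and $\psi_x$ are mutually inverse for every closed point $x$. The cone of $\varphi$ is perfect with zero fibres, so it vanishes.
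\end{proof}

\section{Optimality}

Throughout this section $\kk$ is algebraically closed.

\subsection{The exact range for a quasi-projective scheme}\label{subsec:range}
The difficult degree in Theorem \ref{thm:C} is $-d$. We treat it by killing cohomology classes one group at a time, in the manner of Hochster's modifications \cite{Ho}, while keeping track of the twists that occur.

\begin{prop}\label{prop:top}
Let $X$ be a smooth connected closed subvariety of a projective space, of dimension $d$ and degree $\delta\ge2$. Then $-d$ is necessary for $\iota\colon\E_X\to\Perfdg(X)$.
\end{prop}

\begin{proof}
Write $\OO(a,b)=\OO(a)\boxtimes\OO(b)$ and $\omega=\omega_X$, and write $H^j(C)$ for hypercohomology. We have $S_0=\kk$ and $S_n=0$ for $n<0$. The normalised bar resolution of $\E_X$ gives a complex $P_\bullet\to\OO_\Delta$ on $X\times X$, with
\[
P_i=\bigoplus_{n_0<\dots<n_i}S_{n_1-n_0}\otimes\dots\otimes S_{n_i-n_{i-1}}\otimes\OO(n_0,-n_i).
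\]
The differential is the alternating sum of the maps which delete one index and multiply the adjacent factors. Taking global sections recovers the bar resolution, so $\Gamma(P_\bullet(a,b))$ is a resolution of $S_{a+b}$ for all $a,b$.

Let $Q_i=(P_i\to\dots\to P_0)$, placed in degrees $-i,\dots,0$. The cokernel $S_{a+b}$ of $\Gamma(P_1(a,b))\to\Gamma(P_0(a,b))$ maps naturally to $H^0(Q_1(a,b))$. Hence condition (b) of Lemma \ref{lem:glue} holds for every $\pi\colon C\to\OO_\Delta$ through which $Q_1\to\OO_\Delta$ factors. To verify (a), we use the homological functor
\[
t(C)=H^{-d}(\Delta^*C\otimes\omega^{-1}).
\]
The lowest cohomology sheaf of $\Delta^*\OO_\Delta$ is $\omega$, in degree $-d$. So $t(\OO_\Delta)=\kk$, and $\pi$ has no section if $t(C)=0$.

\emph{Step 1: quadrics.} Suppose that $\delta=2$. Then $X$ is a quadric hypersurface in its span, so $\omega^{-1}=\OO(d)$ and $H^q(\OO(a,b))=0$ for $0<q<d$. Take $C=Q_d$. A group $H^q(P_i(a,b))$ can contribute to $H^j(C(a,b))$ with $j<0$ only if $q=i+j<d$, hence only if $q=0$. By exactness of the bar resolution, $H^j(C(a,b))=0$ for $j<0$, $j\ne-d$.

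The group $t(C)$ is the kernel of the differential on
\[
\Gamma(\Delta^*P_d\otimes\omega^{-1})=\bigoplus_{n\in\ZZ}S_1^{\otimes d},
\]
where the $n$-th summand belongs to the chain $(n,n+1,\dots,n+d)$. Given a nonzero element, let $n$ be the least index at which it has a nonzero component. The component of its differential at the chain $(n,\dots,n+d-1)$ receives contributions only from the summands $n-1$ and $n$. The former is zero. The latter is given, up to sign, by the identity of $S_1^{\otimes d}$. So $t(C)=0$, and Lemma \ref{lem:glue} applies.

\emph{Step 2: vanishing statements for $\delta\ge3$.} Let $g$ be the genus of a smooth linear curve section of $X$. By adjunction, $\omega^{-1}(-d)$ has degree $2-2g-\delta<0$ with respect to $\OO(1)$.

In characteristic $0$ put $X'=X$. In characteristic $p$ let $X'$ be the perfection of $X$, that is, the inverse limit along the Frobenius morphism. Then $X'\to X$ is affine and faithfully flat, and $H^q(X',L)=\varinjlim_eH^q(X,L^{p^e})$ for every line bundle $L$ on $X$. We use the same notation for line bundles on $X$ and for their pullbacks to $X'$. In both cases $H^0(X',\OO)=\kk$, and
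\begin{gather}
H^0(X',\omega^{-1}(-s))=0\quad\text{for }s\ge d,\label{eq:neg}\\
H^q(X'\times X',\OO(a,b))=0\quad\text{for $q<d$, unless }a,b\ge0.\label{eq:kod}
\end{gather}
The first statement holds because the degree is negative. The second follows by the K\"unneth formula from $H^q(X',\OO(a))=0$ for $q<d$ and $a<0$. This is Kodaira vanishing in characteristic $0$, and follows from Serre duality and Serre vanishing in characteristic $p$.

Let $f\colon X'\times X'\to X\times X$ be the natural morphism, and put $\mathcal D=f^*\OO_\Delta$, which is a sheaf. Define $t$ on $\D(X'\times X')$ by the same formula as before, using the diagonal of $X'$. The complex $\Delta^*\mathcal D$ is the flat pullback of $\Delta^*\OO_\Delta$, so $t(\mathcal D)=\kk$.

\emph{Step 3: modifications.} Call an object $C\in\D(X'\times X')$ \emph{good} if:
\begin{enumerate}
\item[(i)] $C\in\D^{\ge-d}$;
\item[(ii)] $H^j(C(a,b))=0$ whenever $-d<j<0$ and $a+b\le-j$;
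\item[(iii)] $t(C)=0$.
\end{enumerate}
The object $C_0=f^*Q_1$ is good. Indeed, (i) is clear, and (iii) holds for degree reasons if $d\ge2$ and by \eqref{eq:neg} if $d=1$. In (ii) only $j=-1$ matters, and $H^{-1}(C_0(a,b))$ is the kernel of the differential on $\Gamma(f^*P_1(a,b))$. This space is zero for $a+b\le0$. For $a+b=1$ it is $S_1$, and the differential $s\mapsto\pm(s\otimes1,-1\otimes s)$ is injective.

Let $C$ be good. Fix $(j,a,b)$ with $-d<j<0$, put $T=H^j(C(a,b))$, and complete the evaluation morphism to a triangle
\[
T\otimes\OO(-a,-b)[-j]\to C\to C^+\to T\otimes\OO(-a,-b)[1-j].
\]
The map $T\to H^j(C^+(a,b))$ is zero. Every morphism $C\to\mathcal D$ extends to $C^+$, since $H^j(\mathcal D(a,b))=0$.

We claim that $C^+$ is good. We may assume $T\ne0$, so that $a+b\ge1-j$ by (ii). Property (i) holds because $1-j\le d$. For (iii), the value of $t$ on the last term of the triangle is $T\otimes H^{1-j-d}(X',\omega^{-1}(-a-b))$. This vanishes if $1-j<d$. If $1-j=d$, then $a+b\ge d$ and it vanishes by \eqref{eq:neg}.

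For (ii), let $-d<j'<0$ and $a'+b'\le-j'$, and put $q=j'+1-j<d$. Since $H^{j'}(C(a',b'))=0$, the group $H^{j'}(C^+(a',b'))$ is the kernel of
\begin{equation}\label{eq:ker}
T\otimes H^q(\OO(a'-a,b'-b))\to H^{j'+1}(C(a',b')).
\end{equation}
If the source is nonzero, then $q\ge0$, and $a'\ge a$, $b'\ge b$ by \eqref{eq:kod}. This gives
\[
-j'\ge a'+b'\ge a+b\ge1-j=q-j'\ge-j'.
\]
So $q=0$ and $(j'+1,a',b')=(j,a,b)$, in which case \eqref{eq:ker} is the identity of $T$. This proves the claim.

\emph{Step 4: conclusion.} Starting from $C_0$, perform these modifications along a sequence in which every triple $(j,a,b)$ with $-d<j<0$ occurs infinitely often. Let $C_\infty$ be the homotopy colimit; if $d=1$, put $C_\infty=C_0$. The morphism $C_0\to\mathcal D$ extends to $C_\infty$. Hypercohomology and $t$ turn sequential homotopy colimits into colimits. Thus $H^j(C_\infty(a,b))=0$ for all $a,b$ and all $j<0$, $j\ne-d$. Also $t(C_\infty)=0$, so $C_\infty\to\mathcal D$ has no section.

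Let $\pi\colon C\to\OO_\Delta$ be the homotopy pullback of $f_*C_\infty\to f_*\mathcal D$ along the unit $\OO_\Delta\to f_*\mathcal D$. By adjunction, $Q_1\to\OO_\Delta$ factors through $\pi$, while a section of $\pi$ would give a section of $C_\infty\to\mathcal D$. The morphisms $\pi$ and $f_*C_\infty\to f_*\mathcal D$ have the same homotopy fibre, and their targets are sheaves. Hence $H^j(C(a,b))\cong H^j(C_\infty(a,b))$ for $j<0$. All the hypotheses of Lemma \ref{lem:glue} hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first show that (2) implies (1). If $w(X)$ is $\infty$ or $d$, apply Theorem \ref{thm:main} and Lemma \ref{lem:geom}. The same results apply if $X$ is smooth and not projective, because an irreducible non-proper variety of dimension $d$ has $\cd X\le d-1$ by Lichtenbaum's theorem \cite{Kl}. If $X=\PP^d$, then $\Perfdg(X)$ is the triangulated hull of the full subcategory of $\E_X$ on $0,\dots,d$ \cite{Be}. The normalised bar resolution of this subcategory has length $d$, so Theorem \ref{thm:main} applies with $c=0$ and $h=d$.

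For the converse, we must show that $-i$ is necessary for $1\le i\le w(X)$. Suppose that there is a nonzero class $\beta\in\Ext^{i+1}_X(\kk(x),\kk(x))$ at a closed point $x$. Define $K'$ by the triangle
\[
\kk(x)[i]\to K'\to\kk(x)\xrightarrow{\beta}\kk(x)[i+1],
\]
and put $K=\kk(x)\oplus\kk(x)[i]$. The truncation triangle of $K'$ does not split, so $K\not\cong K'$.

View $K$ and $K'$ as kernels with $Y=\Spec\kk$. The category $\D(Y)$ is that of graded vector spaces, and $H^l(X,K(n))=\Gamma(X,\cH^l(K)(n))$ naturally in $n\in\E_X$; likewise for $K'$. So $\Phi_K\iota\cong\Phi_{K'}\iota$. Since $\Phi_K(\OO(n))\cong\kk\oplus\kk[i]$, the condition $(V_l)$ holds for all $l<0$, $l\ne-i$. Thus $-i$ is necessary.

Such a class $\beta$ exists for all $i$ at a non-regular point, where the residue field has infinite projective dimension. At a regular point it exists for $i\le d-1$. The one remaining case is Proposition \ref{prop:top}.
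\end{proof}

\subsection{Kernels with isomorphic exact functors}\label{subsec:examples}
The functors above are only asserted to be isomorphic on $\E_X$. We now construct, on particular schemes, examples which are isomorphic on all of $\Perf(X)$.

Let $K_2\to K\to K_1\xrightarrow{\alpha}K_2[1]$ be a triangle of kernels. We call $\alpha$ \emph{invisible} if the morphism of exact functors $\Phi_K\to\Phi_{K_1}$ has a section, or equivalently if $\Phi_{K_2}\to\Phi_K$ has a retraction. In that case $\Phi_K\cong\Phi_{K_1\oplus K_2}$. If moreover $\alpha\ne0$, and $K_1$ and $K_2[-i]$ are sheaves for some $i\ge1$, then $K\not\cong K_1\oplus K_2$, because the truncation triangle of $K$ does not split.

A composite of an invisible morphism with any morphism of kernels is invisible. Indeed, the resulting morphism of triangles transports the section for composition after $\alpha$, and the retraction for composition before $\alpha$. Invisibility is also preserved by composing the functors, on either side, with Fourier--Mukai functors which preserve perfect complexes.

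Let $E$ be an elliptic curve, and let $a\colon\OO_{\Delta_E}\to\OO_{\Delta_E}[2]$ be a nonzero morphism on $E\times E$. Canonaco and Stellari prove that $a$ is invisible: the isomorphism with $\mathrm{id}\oplus[1]$ constructed in \cite[Section 3]{CS12} is triangular, with identities on the diagonal.

\begin{prop}\label{prop:examples}
Let $1\le i\le d$, and put $Y=E\times\PP^{i-1}$ and $X=Y\times\PP^{d-i}$. There are a very ample $\OO(1)$ on $X$ and non-isomorphic $K,K'\in\Perf(X\times Y)$ such that $\Phi_K\cong\Phi_{K'}$ as exact functors and
\[
\Hom(\Phi_K(\OO(n)),\Phi_K(\OO(m))[j])=0\qquad(n,m\in\ZZ,\quad j<0,\quad j\ne-i).
\]
\end{prop}

\begin{proof}
First let $i=d$, so that $X=Y$. Put $P=\PP^{i-1}$ and $N=\OO_P(-1)\boxtimes\OO_P$. For every sheaf $\mathcal N$ on $P\times P$, the sheaf $\mathcal Ext^{i-1}(\OO_{\Delta_P},\mathcal N)$ is naturally the underived restriction of $\mathcal N$ to the diagonal, twisted by $\omega_P^{-1}$. For the line bundle $N$ the other $\mathcal Ext$ sheaves vanish, so
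\[
\Hom(\OO_{\Delta_P},N[i-1])=\Gamma(P,\OO(i-1))\ne0.
\]
Compose a nonzero element with the restriction map, to obtain
\[
\gamma\colon\OO_{\Delta_P}\to N[i-1]\to\Delta_*\OO_P(-1)[i-1].
\]
The restriction map induces an isomorphism on $\mathcal Ext^{i-1}(\OO_{\Delta_P},-)$, so $\gamma\ne0$. Let $L=\OO_E\boxtimes\OO_P(-1)$. By the K\"unneth formula,
\[
\alpha=a\boxtimes\gamma\colon\OO_{\Delta_Y}\to\Delta_*L[i+1]
\]
is nonzero. It factors through a shift of $a\boxtimes1_N$. The latter is obtained from $a$ by composing with $p_*(-\otimes L)$ on one side and $p^*$ on the other, where $p\colon Y\to E$ is the projection. Hence $\alpha$ is invisible.

Let $K=\OO_{\Delta_Y}\oplus\Delta_*L[i]$, and let $K'$ be the homotopy fibre of $\alpha$. These kernels are not isomorphic, but their functors are. Take $\OO_Y(1)=\OO_E(1)\boxtimes\OO_P(1)$, with $\OO_E(1)$ very ample. For $j<0$, the group in the statement is $H^{i+j}(Y,L(m-n))$. So we need $H^q(Y,L(s))=0$ for $0<q<i$ and all $s$, which is an empty condition if $i=1$. If $i\ge2$, the bundle $L(s)=\OO_E(s)\boxtimes\OO_P(s-1)$ has cohomology only in degree $0$ for $s>0$, none for $s=0$, and only in degree $i$ for $s<0$.

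For $i<d$, put $\OO_X(1)=\OO_Y(1)\boxtimes\OO(1)$, and take the box products of these kernels with the skyscraper sheaf of a point $z\in\PP^{d-i}$. This composes both functors with the restriction to $Y\times\{z\}$, so the isomorphism of functors and the vanishing persist. The kernels remain non-isomorphic, since their pushforwards to $Y\times Y$ are the previous ones.
\end{proof}

This completes the proof of Theorem \ref{thm:B}. We end with two further consequences of the construction.

\begin{example}\label{ex:fibres}
The bound $\max(1,d-1)$ in Theorem \ref{thm:fibres} cannot be lowered. Take $X=Y=E\times\PP^{d-1}$ and $\alpha$ as above. By Serre duality on $X\times X$, some composite
\[
\OO_\Delta\xrightarrow{\alpha}\Delta_*L[d+1]\to\Delta_*\omega_X^{2}[2d]
\]
is nonzero, and it is invisible. So $K=\OO_\Delta\oplus\Delta_*\omega_X^2[2d-1]$ is not determined by $\Phi_K$. Its fibres $K_x=\kk(x)\oplus\kk(x)[2d-1]$ satisfy $\Hom(K_x,K_x[j])=0$ for $2-d\le j\le-1$.
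\end{example}

\begin{example}
Smoothness cannot be dropped from Theorem \ref{thm:B}, even if $-d$ is replaced by any other finite bound. Let $X=E\times\Spec\kk[\epsilon]/(\epsilon^2)$ and $Y=E$, and let $K_1=\OO_{\Delta_E}\boxtimes\kk$ be the kernel of the restriction to $E$. For $s\ge1$, choose a nonzero $\beta\in\Ext^s_{\kk[\epsilon]/(\epsilon^2)}(\kk,\kk)$. Then $a\boxtimes\beta\colon K_1\to K_1[s+2]$ is nonzero, and it is invisible because it factors through $a\boxtimes1$. So $K=K_1\oplus K_1[s+1]$ is not determined by $\Phi_K$, although $(V_j)$ holds for all negative $j$ other than $-s$ and $-s-1$.
\end{example}

\end{document}
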